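\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title[Convolution identities and a converse]{Convolution identities for divisor sums and Maass forms, with a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fedosova, Klinger-Logan and Radchenko showed that convolution sums of even index divisor functions, weighted by Jacobi functions, give Fourier coefficients of holomorphic cusp forms. We show that this property characterizes automorphic forms. The identities hold in every even weight $k\ge2$ for two Maass forms on any cofinite Fuchsian group with a cusp, outside an explicit set of resonant eigenvalues. Conversely, two nondegenerate sequences of polynomial growth that satisfy them in all large weights are automorphic. For divisor functions we remove every restriction on the parameters: we treat all complex indices and all even $k\ge2$, including the range where the sums diverge.
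\end{abstract}

\maketitle

\section{Introduction}

This paper concerns exact evaluations of infinite convolution sums. Here are two instances. If $\lambda(m)$ are the Fourier coefficients of a Maass cusp form on $\SL_2(\Z)$ with eigenvalue $\frac14+t^2$, then for all $n\ge1$
\begin{equation}\label{eq:ex1}
\sum_{n_1+n_2=n}\lambda(n_1)\lambda(n_2)\Big(2t\cos\big(t\log|\tfrac{n_1}{n_2}|\big)+\frac{n_2-n_1}{n}\sin\big(t\log|\tfrac{n_1}{n_2}|\big)\Big)=0 .
\end{equation}
Throughout, $n_1$ and $n_2$ run over nonzero integers of both signs. For the divisor functions $\sigma_r(m)=\sum_{0<a\mid m}a^r$ we have
\begin{equation}\label{eq:ex2}
\begin{split}
\lim_{X\to\infty}&\sum_{\substack{n_1+n_2=n\\|n_1|\le X}}\sigma_0(n_1)\sigma_2(n_2)\Big(\log\Big|\frac{n_2}{n_1}\Big|-\frac n{n_2}-\frac{n^2}{2n_2^2}\Big)\\
&=\Big(\frac{\pi^2n^2}{12}-\frac{\zeta(3)}{4\pi^2}\Big)\sigma_0(n)+\Big(\frac{\log(4\pi^2n)}2-\frac34\Big)\sigma_2(n)-\frac{15\zeta(3)}{\pi^2}\sigma_3(n).
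\end{split}
\end{equation}

An identity of this shape was conjectured in string theory \cite{CGPWW}. It was proved by Fedosova, Klinger-Logan and Radchenko \cite[Theorem 1]{FKR} in the following general form. Let $r_1,r_2\ge0$ be even, let $d\ge1$ be an integer, and let $Q_d^{(r_1,r_2)}$ be the Jacobi function of the second kind. Then $\sum Q_d^{(r_1,r_2)}(\frac{n_2-n_1}{n})\sigma_{r_1}(n_1)\sigma_{r_2}(n_2)$ equals two boundary terms plus $n^{-d}$ times the $n$-th coefficient of a cusp form of weight $k=2d+r_1+r_2+2$. Fedosova and Klinger-Logan \cite{FK} extended this to complex indices, for $k\ge6$ and in the range of absolute convergence. We ask which sequences satisfy such identities, and for which parameters.

Let $k=2\ell\ge2$ be even, let $\nu_1,\nu_2\in\C$, and put
\[
d=\ell-1-\nu_1-\nu_2,\qquad s_1=\ell+\nu_1-\nu_2,\qquad s_2=\ell-\nu_1+\nu_2 .
\]
The distributions
\[
\beta(t)=\frac{t_+^{s_1-1}(1-t)_+^{s_2-1}}{\Gamma(s_1)\Gamma(s_2)},\qquad
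\kappa(t)=\frac12\sum_\pm e^{\mp\pi i\nu_1}(t\pm i0)^{-d-1}
\]
are entire in $\nu=(\nu_1,\nu_2)$. Our weight function is
\begin{equation}\label{eq:Q}
\cQ(x)=|x|^{-\nu_1}|1-x|^{-\nu_2}G(x),\qquad G(x)=G_{\nu}(x)=\int\beta(t)\kappa(t-x)\,dt .
\end{equation}
It is smooth on $\R\smallsetminus\{0,1\}$ and is $O(|x|^{-\ell})$ at infinity. If $r_j=2\nu_j$ are even nonnegative integers and $d\ge0$, then
\[
G(x)=\frac{2(-1)^{\nu_1}}{(d+r_1)!\,(d+r_2)!}\,x^{r_1}(1-x)^{r_2}Q_d^{(r_1,r_2)}(1-2x).
\]
We also write $e(z)=e^{2\pi iz}$ and
\[
\gamma(a,b)=\frac1{\Gamma(\ell+a+b)\Gamma(\ell+a-b)},\qquad \Pi=\prod_{\pm,\pm}\Gamma(\ell\pm\nu_1\pm\nu_2).
\]

For $j=1,2$, let $u_j$ be a \emph{periodic eigenfunction}, by which we mean a series
\[
u_j(z)=u_j^0(y)+2\sqrt y\sum_{m\ne0}\lambda_j(m)K_{\nu_j}(2\pi|m|y)e(mx),\qquad z=x+iy\in\HH .
\]
Here $\lambda_j$ has polynomial growth, and $u_j^0$ is a linear combination of $y^{1/2\pm\nu_j}$ (of $y^{1/2}$ and $y^{1/2}\log y$ if $\nu_j=0$). For $n\ge1$ we define the completed convolution sum
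\begin{equation}\label{eq:Sigma}
\Sigma_k(n)=\mathcal D(0)+B_{\nu_2}(u_1^0)\lambda_2(n)+(-1)^\ell B_{\nu_1}(u_2^0)\lambda_1(n),
\end{equation}
where
\[
\mathcal D(s)=\sum_{n_1+n_2=n}\cQ\Big(\frac{n_1}n\Big)\frac{\lambda_1(n_1)\lambda_2(n_2)}{|n_1|^s},\qquad
B_{b}(y^{1/2+\mu})=\frac{\sqrt\pi\,\gamma(-\mu,b)}{2(4\pi n)^{\mu}\,\Gamma(\frac12+\mu)} .
\]
We extend $B_b$ linearly, and to $y^{1/2}\log y$ by differentiating in $\mu$. If the series for $\mathcal D(0)$ diverges, we use analytic continuation in $s$. Finally, set
\[
h_k(z)=\sum_{n\ge1}n^{\ell-1}\Sigma_k(n)e(nz).
\]

Let $\Gamma\subset\SL_2(\R)$ be a cofinite group in which the stabilizer of $\infty$ is $\pm\left(\begin{smallmatrix}1&\Z\\0&1\end{smallmatrix}\right)$. Let $\chi_j$ be unitary characters of $\Gamma$ that are trivial on this stabilizer. We call $u_j$ a \emph{Maass form} if $u_j\circ g=\chi_j(g)u_j$ for $g\in\Gamma$ and $u_j$ has polynomial growth at every cusp. We write $\langle f_1,f_2\rangle=\int_{\Gamma\backslash\HH}f_1\overline{f_2}\,y^{k-2}dx\,dy$. We put $u^{(\ell)}=R_{\ell-1}\cdots R_0u$, where $R_j=iy\partial_x+y\partial_y+j$ is the raising operator.

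\begin{theorem}\label{thm:maass}
Let $u_1,u_2$ be Maass forms and let $k\ge2$ be even. Suppose that none of $\pm\nu_1\pm\nu_2$ is an integer $\ge\ell-1$; the value $\ell-1$ is allowed if $u_1$ or $u_2$ is cuspidal. Then $\mathcal D(s)$ is regular at $s=0$, and $h_k\in S_k(\Gamma,\chi_1\chi_2)$. For all $f$ in this space,
\begin{equation}\label{eq:pet}
\langle h_k,f\rangle=\frac{\pi(k-2)!}{(4\pi)^\ell\,\Pi}\int_{\Gamma\backslash\HH}u_1^{(\ell)}u_2\,\overline f\,y^{\ell-2}dx\,dy .
\end{equation}
\end{theorem}

The hypothesis always holds for two cusp forms. For divisor sums it can be dropped altogether. Put $\eta_a(m)=|m|^{-a}\sigma_{2a}(m)$ and
\begin{gather*}
Z_{a,b}(n)=\frac12\sum_\pm\zeta(1\pm2a)(4\pi^2n)^{\mp a}\gamma(\mp a,b),\\
C(\rho)=\frac{\zeta(1+2\rho_1)\zeta(1+2\rho_2)}{\zeta(2+2\rho_1+2\rho_2)}\sigma_{-1-2\rho_1-2\rho_2}(n).
\end{gather*}
Let $w\in C_c^\infty(\R)$ be even and equal to $1$ near $0$, and define
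\[
M(X)=\sum_\rho C(\rho)\,n^{1+\rho_1+\rho_2}\int G_\rho(x)\,w(nx/X)\,dx .
\]
The sum is over the sign choices $\rho=(\pm\nu_1,\pm\nu_2)$ with $\re(\rho_1+\rho_2)>-\frac14$. At $\nu_j=0$ the poles in $Z$ and $M$ cancel in pairs, and we take the limit.

\begin{theorem}\label{thm:div}
For all $\nu_1,\nu_2\in\C$, all even $k\ge2$, and all fixed $n\ge1$ and $\eps>0$,
\begin{equation}\label{eq:div}
\begin{split}
\sum_{n_1+n_2=n}&\cQ\Big(\frac{n_1}n\Big)\eta_{\nu_1}(n_1)\eta_{\nu_2}(n_2)\,w\Big(\frac{n_1}X\Big)
=M(X)-Z_{\nu_1,\nu_2}(n)\eta_{\nu_2}(n)\\
&-(-1)^\ell Z_{\nu_2,\nu_1}(n)\eta_{\nu_1}(n)+\frac{a_n}{n^{\ell-1}}+O(X^{3/4-\ell+\eps})
\end{split}
\end{equation}
as $X\to\infty$. Here
\[
\sum_{n\ge1}a_ne(nz)=\frac{\pi(k-2)!}{2^{k-1}\,\Pi}\sum_f\frac{L^\star(f,\ell+\nu_1+\nu_2)L^\star(f,\ell+\nu_1-\nu_2)}{\langle f,f\rangle}f(z),
\]
where $f$ runs over the normalized Hecke eigenforms in $S_k(\SL_2(\Z))$ and $L^\star(f,s)=(2\pi)^{-s}\Gamma(s)L(f,s)$.
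\end{theorem}

The term $M(X)$ has an explicit expansion in powers of $X$, see \eqref{eq:exp}. It tends to $0$ when $\re\nu_j\ge0$ and $\re d>0$, and then we recover the identities of \cite{FKR,FK}.

Our last theorem is a converse. No group is assumed in it, and the sums involved converge absolutely because $k$ is large.

\begin{theorem}\label{thm:conv}
Let $u_1,u_2$ be periodic eigenfunctions. For $j=1,2$ suppose that $2\nu_j$ is not an odd integer and that $\lambda_j(m)\ne0$ for some $m>0$. Let $g\in\SL_2(\R)$ with $g\infty\ne\infty$. Then $h_k|_kg=h_k$ for all sufficiently large even $k$ if and only if
\[
u_1\circ g=\chi u_1,\qquad u_2\circ g=\chi^{-1}u_2\qquad\text{for some }\chi\in\C^\times .
\]
\end{theorem}

The condition on $\nu_j$ is necessary. If $2\nu_1$ is odd, then $\cQ$ vanishes on $(-\infty,0)$, so the values $\lambda_1(m)$ with $m<0$ do not enter the sums. We do not treat the resonant parameters excluded in Theorem~\ref{thm:maass} beyond the divisor functions of Theorem~\ref{thm:div}, nor Maass forms of nonzero weight.

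After discussing earlier work and some consequences, we characterize $\cQ$ by a differential equation in Section~\ref{sec:jac}. Section~\ref{sec:main} contains the proofs of Theorems~\ref{thm:maass} and~\ref{thm:div}. Section~\ref{sec:conv} contains the proofs of Theorem~\ref{thm:conv} and the corollaries.

\subsection{Related Results}

In the range of absolute convergence, Theorem~\ref{thm:div} is essentially known. For $k\ge6$ it is \cite[Theorem A]{FK}. Read from right to left, it is Kuznetsov's formula for the twisted second moment of Hecke $L$-functions \cite[Theorem 4.2]{BF}. Bykovskii \cite{By} gave a second moment formula with level and characters. Bykovskii and Frolenkov \cite{ByF} studied this moment on the critical line, including weight~$2$.

For odd $r_j$ and certain negative integers $d$, \cite[Theorem B]{FK} assigns a value to a divergent sum by a hypergeometric regularization. That paper indicates that the same device applies to most other $d$. Theorem~\ref{thm:div} instead evaluates the smoothed partial sums themselves, for all parameters.

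It is also noted in \cite{FK} that one divisor function may formally be replaced by the coefficients of a Hecke cusp form. This is the setting of first moments of Rankin--Selberg $L$-functions; see \cite{HLN} and its references. Theorem~\ref{thm:maass} allows both forms to be cuspidal and needs no arithmetic structure. With a general weight function, a shifted convolution sum involves the whole automorphic spectrum \cite{Mo,BH}. Related Dirichlet series are studied in \cite{GHH,MO}. A single weight $k$ can be isolated because the holomorphic discrete series occurs discretely in a tensor product of principal series \cite{Re}.

We know of no earlier result like Theorem~\ref{thm:conv}. A converse theorem of a different kind, for the full spectral data of a compact hyperbolic surface, is due to Adve \cite{Ad}.

The idea of projecting a product of two forms holomorphically \cite{GZ} is taken from \cite{FKR}. We combine it with Selberg's Poincar\'e series \cite{Se} and with the familiar device of removing constant terms by an invariant differential operator (compare \cite{KR}). Lemma~\ref{lem:add} follows the classical treatment of the additive divisor problem by Kloosterman sums, as in \cite{HB}. The kernel in Section~\ref{sec:conv} is a holomorphic version of the invariant trilinear kernels of \cite{BR,MS}. For Eisenstein series it corresponds to the double Eisenstein series of \cite{DO}.

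\subsection{Corollaries and Examples}

Theorems~\ref{thm:maass} and~\ref{thm:conv} characterize Maass cusp forms by quadratic conditions on their coefficients.

\begin{corollary}\label{cor:maass}
Let $t\in\R$ and $\nu_1=\nu_2=it$. Let $\lambda\colon\Z\smallsetminus\{0\}\to\C$ have polynomial growth, with $\lambda(m)\ne0$ for some $m>0$. Then $\lambda$ is the coefficient sequence of a Maass cusp form on $\SL_2(\Z)$ with eigenvalue $\frac14+t^2$ if and only if
\[
\sum_{n\ge1}n^{\ell-1}e(nz)\sum_{n_1+n_2=n}\cQ\Big(\frac{n_1}n\Big)\lambda(n_1)\lambda(n_2)\in S_k(\SL_2(\Z))
\]
for all large even $k$. In that case this holds, with absolutely convergent sums, for all even $k\ge4$.
\end{corollary}

For $k=4$ and $\nu_1=\nu_2=a$, two integrations by parts in \eqref{eq:Q} give
\[
G(x)=\frac{\cos\pi a}{2a(4a^2-1)}\Big((2a+1-2x)|x|^{2a}+(2a-1+2x)|1-x|^{2a}\Big).
\]
Since $S_4(\SL_2(\Z))=0$, this proves \eqref{eq:ex1}. For $k=12$ the inner sum is a constant multiple of $\tau(n)/n^5$, where $\tau$ is Ramanujan's function.

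Theorem~\ref{thm:maass} also applies to the twisted divisor sums $\psi(\sgn m)\sum_{ab=|m|}\psi(a)\psi'(b)(a/b)^{\nu_j}$, where $\psi,\psi'$ are primitive characters of the same parity, not both trivial. These are coefficients of Eisenstein series \cite{Y}.

The identities of \cite{FKR} determine the divisor function.

\begin{corollary}\label{cor:unique}
Let $\nu_1,\nu_2\in\Z_{\ge0}$ and let $\lambda$ have polynomial growth. Suppose that for every large even $k$ there is a form $\sum a_ne(nz)\in S_k(\SL_2(\Z))$ such that the limit of \eqref{eq:div} as $X\to\infty$ holds for all $n$ with $\lambda$ in place of $\eta_{\nu_1}$. Then $\lambda=\eta_{\nu_1}$.
\end{corollary}

In the first case excluded from \cite{FKR}, namely $d=0$, no smoothing is needed.

\begin{corollary}\label{cor:d0}
Let $k\ge4$ and $d=0$, and let each $\nu_j$ be zero or have positive real part. Then \eqref{eq:div} holds with error $o(1)$ when $w$ is the indicator function of $[-1,1]$ and $M(X)$ is replaced by
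\[
M_\infty=-\pi\sin(\pi\nu_1)\frac{\zeta(1+2\nu_1)\zeta(1+2\nu_2)}{(k-1)!\,\zeta(k)}\,\frac{\sigma_{k-1}(n)}{n^{\ell-1}} .
\]
If $\nu_1\nu_2=0$, this is read as a limit along the line $d=0$.
\end{corollary}

Thus the formula of \cite{FKR} remains true for $d=0$ if $r_1r_2\ne0$, and acquires an Eisenstein term if exactly one index vanishes. The case $\nu=(0,1)$ is \eqref{eq:ex2}. The case $\nu=(\frac32,\frac32)$ is the classical identity $120\sum_{0<m<n}\sigma_3(m)\sigma_3(n-m)=\sigma_7(n)-\sigma_3(n)$.

\section{Jacobi functions with complex parameters}\label{sec:jac}

The distribution $\kappa$ is homogeneous of degree $-d-1$. Away from the origin,
\begin{equation}\label{eq:kappa}
\kappa(t)=|t|^{-d-1}\cdot\begin{cases}\cos\pi\nu_1,&t>0,\\ -\cos\pi(d+\nu_1)=(-1)^\ell\cos\pi\nu_2,&t<0.\end{cases}
\end{equation}
Hence $G_{\nu_1,\nu_2}(1-x)=(-1)^\ell G_{\nu_2,\nu_1}(x)$. For $\pm x>2$, the function $|x|^\ell\cQ(x)$ is a convergent power series in $1/x$, entire in $\nu$. By homogeneity and Taylor's formula, as $Y\to\infty$,
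\begin{equation}\label{eq:exp}
\int G(x)w\Big(\frac xY\Big)dx=Y^{-d}\int\beta(t)\big\langle\kappa,w(\tfrac tY-\cdot)\big\rangle dt\sim\sum_{j\ge0}\frac{\langle\beta,t^j\rangle}{j!}\big\langle\kappa,w^{(j)}(-\cdot)\big\rangle Y^{-d-j},
\end{equation}
locally uniformly in $\nu$. Here $\langle\beta,1\rangle=1/(k-1)!$.

Call a function on $\R\smallsetminus\{0,1\}$ \emph{matched} if two conditions hold. In a two-sided neighbourhood of $0$ it equals $|x|^{\nu_1}A_+(x)+|x|^{-\nu_1}A_-(x)$, with $A_\pm$ analytic at $0$. At $1$ it has the analogous form with $|1-x|^{\pm\nu_2}$.

\begin{proposition}\label{prop:ode}
If $2\nu_1,2\nu_2\notin\Z$, then $\cQ$ is the unique matched solution of
\begin{equation}\label{eq:ode}
\big(x(1-x)\cQ'\big)'+\Big(\ell(\ell-1)-\frac{\nu_1^2}x-\frac{\nu_2^2}{1-x}\Big)\cQ=0
\end{equation}
with $A_\pm(0)=\cos(\pi\nu_1)\Gamma(\mp2\nu_1)\gamma(\mp\nu_1,\nu_2)$. Consequently $\cQ$ is an even function of $\nu_1$ and of $\nu_2$ on all of $\C^2$.
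\end{proposition}

\begin{proof}
The exponents of \eqref{eq:ode} are $\pm\nu_1$ at $0$ and $\pm\nu_2$ at $1$. So a matched solution is determined by $A_\pm(0)$.

For $\nu$ near $(0,\ell-\frac12)$ the integral \eqref{eq:Q} converges absolutely. It is a combination of Euler integrals of $t^{s_1-1}(1-t)^{s_2-1}|t-x|^{-d-1}$ between the points $0,1,x$. These solve the hypergeometric equation with exponents $0,2\nu_1$ at $0$, exponents $0,2\nu_2$ at $1$, and growth $x^{-d-1},x^{k-d-2}$ at $\infty$. Thus $\cQ$ solves \eqref{eq:ode}, and by continuation it does so for all $\nu$.

On each side of $0$, therefore, $\cQ$ is a combination of the two Frobenius solutions. The coefficients are meromorphic in $\nu$, so we may compute them near $(0,\ell-\frac12)$. If $\re\nu_1>0$, then $G$ is continuous at $0$, and the beta integral gives
\begin{equation}\label{eq:G0}
G(0)=\cos(\pi\nu_1)\Gamma(2\nu_1)\gamma(\nu_1,\nu_2).
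\end{equation}
If $\re\nu_1<0$, then $\Gamma(s_1)\Gamma(s_2)|x|^{-2\nu_1}G(x)\to\int_0^\infty t^{s_1-1}\kappa(t\pm1)\,dt$ as $x\to0^\mp$. In terms of the beta function, these two limits are
\[
\cos(\pi\nu_1)\mathrm B(s_1,-2\nu_1)\quad\text{and}\quad\cos(\pi\nu_1)\mathrm B(-d,-2\nu_1)-\cos(\pi(d+\nu_1))\mathrm B(s_1,-d).
\]
By the reflection formula, their equality amounts to the identity
\[
\cos(\pi\nu_1)\big(\sin\pi(d+2\nu_1)-\sin\pi d\big)=\cos\pi(d+\nu_1)\,\sin2\pi\nu_1 .
\]
This gives the matching at $0$ and the values $A_\pm(0)$. The matching at $1$ follows from the symmetry $x\mapsto1-x$. The characterization is unchanged when either $\nu_j$ changes sign, which proves the last claim.
\end{proof}

\section{Proof of the identities}\label{sec:main}

Let $W_{0,a}(t)=\sqrt{t/\pi}\,K_a(t/2)$ be the Whittaker function and let $\theta=t\,\partial_t$. For real $t\ne0$ put
\[
f_{0,a}(t)=e^{-t/2}W_{0,a}(|t|),\qquad f_{j+1,a}=(\theta+j)f_{j,a}.
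\]
The $m$-th term of $u_1^{(j)}$ is then $\lambda_1(m)|m|^{-1/2}f_{j,\nu_1}(4\pi my)e(m\bar z)$. We use three standard facts. First, by \cite[7.621.11]{GR},
\begin{equation}\label{eq:mellin}
\int_0^\infty f_{j,a}(t)t^{s-1}dt=(-1)^j\frac{\Gamma(s+\frac12+a)\Gamma(s+\frac12-a)}{\Gamma(s+1-j)} .
\end{equation}
Second, for $2a\notin\Z$ the series for $K_a$ gives
\begin{equation}\label{eq:small}
f_{j,a}(t)=\sum_\pm\frac{\Gamma(\mp2a)\,(\frac12\pm a)_j}{\Gamma(\frac12\mp a)}|t|^{1/2\pm a}E_\pm(t),
\end{equation}
where $E_\pm$ are entire of exponential type and $E_\pm(0)=1$. Third, the operator $\mathcal L_a=t\partial_t^2+(\frac14-a^2)/t$ satisfies $\mathcal L_af_{j,a}=-(\theta+j)f_{j,a}$. For $j=0$ this is Whittaker's equation, and the general case follows from $\mathcal L_a\theta=(\theta+1)\mathcal L_a$.

\begin{lemma}\label{lem:W}
For $x\ne0,1$ the integral
\[
I(x,s)=|x(1-x)|^{-1/2}\int_0^\infty f_{\ell,\nu_1}(xy)f_{0,\nu_2}((1-x)y)\,y^{s-2}dy
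\]
continues meromorphically in $(s,\nu)$, with poles only where $s\pm\nu_1\pm\nu_2\in\Z_{\le0}$. For $\pm x\ge2$ it has a convergent expansion
\begin{equation}\label{eq:Iexp}
I(x,s)=\sum_{j\ge0}b_j^\pm(s)|x|^{-s-j},
\end{equation}
whose coefficients have no other poles. Moreover $I(x,\ell)=\pi^{-1}\Pi\,\cQ(x)$.
\end{lemma}

\begin{proof}
The integrand decays exponentially as $y\to\infty$. The continuation follows by integrating \eqref{eq:small} termwise near $y=0$. The lines $2\nu_j\in\Z$ are not polar, since $I$ is holomorphic in $\nu$ for large $\re s$. For $\pm x>1$ and $v=1/x$, rescaling gives
\[
I(x,s)=|x|^{-s}(1-v)^{-1/2}\int_0^\infty f_{\ell,\nu_1}(\pm y)f_{0,\nu_2}(\mp(1-v)y)\,y^{s-2}dy .
\]
The integral is holomorphic in $|v|<1$, which proves \eqref{eq:Iexp}.

For the last claim we may take $\nu_1,\nu_2$ small and nonzero. For $\xi=\xi_1+\xi_2>0$ put $F=f_{\ell,\nu_1}(\xi_1y)f_{0,\nu_2}(\xi_2y)$, so that
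\[
\int_0^\infty Fy^{\ell-2}dy=|\xi_1\xi_2|^{1/2}\xi^{-\ell}I(\xi_1/\xi,\ell).
\]
Let $\mathcal L_{\nu_j}$ act on $\xi_j$. Then $(\mathcal L_{\nu_1}+\mathcal L_{\nu_2})Fy^{\ell-2}=-\partial_y(y^\ell F)$, so $\mathcal L_{\nu_1}+\mathcal L_{\nu_2}$ annihilates the integral. In the variable $x=\xi_1/\xi$, this says that $I(x,\ell)$ solves \eqref{eq:ode}. It is matched by \eqref{eq:small}. By \eqref{eq:mellin} and \eqref{eq:small}, its coefficient of $|x|^{\pm\nu_1}$ at $0$ is
\[
\frac{\Gamma(\mp2\nu_1)(\frac12\pm\nu_1)_\ell}{\Gamma(\frac12\mp\nu_1)\,\Gamma(\ell+\frac12\pm\nu_1)\,\gamma(\pm\nu_1,\nu_2)}=\frac\Pi\pi\cos(\pi\nu_1)\Gamma(\mp2\nu_1)\gamma(\mp\nu_1,\nu_2).
\]
Now apply Proposition~\ref{prop:ode}.
\end{proof}

Let $\chi=\chi_1\chi_2$. We say that $\Psi$ has weight $2j$ if it transforms under $\Gamma$ like $y^jf$ with $f\in M_{2j}(\Gamma,\chi)$. The Laplacian in this weight is $\Delta_j=y^2(\partial_x^2+\partial_y^2)-2ijy\partial_x$, and
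\begin{equation}\label{eq:seed}
\Delta_j\big(y^se(nz)\big)=\big(s(s-1)-4\pi n(s-j)y\big)y^se(nz).
\end{equation}
Put $\cM_\Psi(s)=\int_0^\infty\!\int_0^1\Psi(z)\overline{e(nz)}\,y^{s-2}dx\,dy$.

\begin{lemma}[Holomorphic projection]\label{lem:proj}
Let $j\in\{0,\ell\}$ and let $\Psi$ be smooth, bounded and of weight $2j$. For some $\delta\in(0,\frac12)$, the function $\cM_\Psi$ is holomorphic in $\re s>\ell-\delta$. If $j=\ell$, then $\frac{(4\pi n)^{k-1}}{(k-2)!}\cM_\Psi(\ell)$ is the $n$-th coefficient of the form $h\in S_k(\Gamma,\chi)$ for which $y^\ell h$ is the orthogonal projection of $\Psi$ to $y^\ell S_k(\Gamma,\chi)$.
\end{lemma}

\begin{proof}
For $\re s>1$ the integral converges. It is the inner product of $\Psi$ with $\mathcal U(\bar s)$, where $\mathcal U(s)\in L^2$ is the Poincar\'e series of weight $2j$ formed from $y^se(nz)$ \cite{Se}. If $j=\ell\ge2$, then $\mathcal U(\ell)\in y^\ell S_k(\Gamma,\chi)$. So we may replace $\Psi$ by $y^\ell h$, and the claim follows by direct integration.

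Let $\ell=1$. By \eqref{eq:seed},
\[
\mathcal U(s)=-4\pi n(s-j)\big(\Delta_j-s(s-1)\big)^{-1}\mathcal U(s+1).
\]
For $j\in\{0,1\}$ the spectrum of $\Delta_j$ lies in $(-\infty,0]$ and does not accumulate at $0$. Hence the component of $\Psi$ orthogonal to $\ker\Delta_j$ contributes $s-j$ times a function holomorphic in $\re s>1-\delta$. For $j=0$ the kernel consists of constants, which contribute nothing. For $j=1$ it is $yS_2(\Gamma,\chi)$, and $y\sum c_me(mz)$ contributes $c_n\Gamma(s)(4\pi n)^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maass}]
Let $\mathcal R$ be the set of numbers $1\pm\nu_1\pm\nu_2-j$ with $j\ge0$, or with $j\ge1$ if one of the forms is cuspidal. By hypothesis $\ell\notin\mathcal R$. Call a function \emph{good} if it is meromorphic in $\re s>\ell-\delta$ and regular outside $\mathcal R$. Note that $s\notin\mathcal R$ implies $s+1\notin\mathcal R$. We consider
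\[
\Phi=u_1^{(\ell)}u_2,\qquad\Phi_0=u_1u_2,\qquad\Phi_1=y^2(\partial_xu_1\,\partial_yu_2-\partial_yu_1\,\partial_xu_2),
\]
which have weights $k$, $0$ and $0$.

\emph{Step 1.} Let $\Psi$ be one of these functions, of weight $2j$. Define
\[
P(\Lambda)=\prod_{\pm,\pm}\big(\Lambda-(1\pm\nu_1\pm\nu_2)(\pm\nu_1\pm\nu_2)\big),
\]
with the same signs in both brackets. If one of the forms is cuspidal, take $P=1$ instead. At each cusp, $\Psi$ is a combination of the powers $y^{1\pm\nu_1\pm\nu_2}$, with logarithms when $\nu_1\nu_2=0$, plus an exponentially small term. So $P(\Delta_j)\Psi$ is bounded. Integration by parts and \eqref{eq:seed} give, for large $\re s$,
\begin{equation}\label{eq:rec}
\cM_{P(\Delta_j)\Psi}(s)=P(s(s-1))\cM_\Psi(s)+(s-j)\sum_{m=1}^4p_m(s)\cM_\Psi(s+m)
\end{equation}
with polynomials $p_m$. The zeros of $P(s(s-1))$ lie in $\mathcal R$. By Lemma~\ref{lem:proj} and descending induction on vertical strips, $\cM_\Psi$ is good.

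Now take $\Psi=\Phi$ and $s=\ell$. Then \eqref{eq:rec} gives $\cM_\Phi(\ell)=\cM_{P(\Delta_\ell)\Phi}(\ell)/P(\ell(\ell-1))$. Also $\Delta_\ell(y^\ell f)=\ell(\ell-1)y^\ell f$ for every cusp form $f$. Hence $\frac{(4\pi n)^{k-1}}{(k-2)!}\cM_\Phi(\ell)$ is the $n$-th coefficient of the cusp form $h$ determined by
\[
\langle h,f\rangle=\int_{\Gamma\backslash\HH}\Phi\overline f\,y^{\ell-2}dx\,dy\qquad\text{for all }f\in S_k(\Gamma,\chi).
\]

\emph{Step 2.} We claim that the series $D^\pm(s)=\sum_{\pm n_1>2n}\lambda_1(n_1)\lambda_2(n_2)|n_1/n|^{-s}$ are good. Multiplying Fourier expansions gives, for large $\re s$,
\begin{equation}\label{eq:M}
n(4\pi n)^{s-1}\cM_\Phi(s)=\sum_{n_1+n_2=n}\lambda_1(n_1)\lambda_2(n_2)I\Big(\frac{n_1}n,s\Big)+\mathcal B(s).
\end{equation}
Here $\mathcal B$ collects the two terms containing $u_1^0$ or $u_2^0$, and it is good by \eqref{eq:mellin}. By \eqref{eq:Iexp}, the right side is a good function plus $\sum_\pm\sum_{j\ge0}b_j^\pm(s)D^\pm(s+j)$.

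The same computation applies to $\Phi_0$ and $\Phi_1$, again with good coefficients $b_j^\pm$. For $\Phi_0$ the leading coefficients are, by \cite[6.576.4]{GR},
\[
b_0^\pm(s)=b(s):=\int_0^\infty W_{0,\nu_1}(y)W_{0,\nu_2}(y)y^{s-2}dy=\frac{2^{2s-3}}{\pi\Gamma(s)}\prod_{\pm,\pm}\Gamma\Big(\frac{s\pm\nu_1\pm\nu_2}2\Big).
\]
For $\Phi_1$ they are $b_0^\pm(s)=\pm\frac i2\int_0^\infty(W_{0,\nu_1}W_{0,\nu_2})'\,y^sdy=\mp\frac i2s\,b(s+1)$. Both $1/b(s)$ and $1/(s\,b(s+1))$ are holomorphic for $\re s>0$. We can therefore solve for $D^+(s)+D^-(s)$ and $D^+(s)-D^-(s)$ in terms of good functions and the values $D^\pm(s+j)$ with $j\ge1$. The claim follows by descending induction.

\emph{Step 3.} By Lemma~\ref{lem:W}, $\pi^{-1}\Pi\,\mathcal D(s)$ is the sum of finitely many terms and
\[
n^{-s}\sum_\pm\sum_{j\ge0}b_j^\pm(\ell)D^\pm(\ell+s+j).
\]
So $\mathcal D$ is regular at $0$, and the continuation to $s=\ell$ of the series in \eqref{eq:M} is $\pi^{-1}\Pi\,\mathcal D(0)$.

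By \eqref{eq:mellin}, a term $y^{1/2+\mu}$ of $u_1^0$ contributes to $\mathcal B(\ell)$ the amount
\[
\frac{\lambda_2(n)\,(\frac12+\mu)_\ell}{2\sqrt\pi\,(4\pi n)^\mu\,\Gamma(\ell+\frac12+\mu)\,\gamma(\mu,\nu_2)}=\frac\Pi\pi B_{\nu_2}(y^{1/2+\mu})\lambda_2(n).
\]
Likewise a term $y^{1/2+\mu}$ of $u_2^0$ contributes $(-1)^\ell\pi^{-1}\Pi\,B_{\nu_1}(y^{1/2+\mu})\lambda_1(n)$. Logarithmic terms follow by differentiating in $\mu$. Thus $n(4\pi n)^{\ell-1}\cM_\Phi(\ell)=\pi^{-1}\Pi\,\Sigma_k(n)$. By Step 1 we conclude that $h_k=\frac{\pi(k-2)!}{(4\pi)^\ell\Pi}h$.
\end{proof}

To reach the resonant parameters, we need an asymptotic formula that is uniform in $\nu$.

\begin{lemma}\label{lem:add}
Fix $n\ge1$, $\eps>0$ and $\nu^0\in\C^2$. Put $\mathcal E(t)=\sum_\rho C(\rho)|t|^{\rho_1}|n-t|^{\rho_2}$, summed over the sign choices $\rho=(\pm\nu_1,\pm\nu_2)$ that satisfy $\re(\rho_1+\rho_2)>-\frac14$ at $\nu=\nu^0$. There is an $N$ such that, for smooth $W$ supported in a fixed compact subset of $\R\smallsetminus\{0\}$ and for large $X$,
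\[
\sum_m\eta_{\nu_1}(m)\eta_{\nu_2}(n-m)W\Big(\frac mX\Big)=\int\mathcal E(t)W\Big(\frac tX\Big)dt+O\big(X^{3/4+\eps}\|W\|_{C^N}\big),
\]
uniformly for $\nu$ near $\nu^0$.
\end{lemma}

\begin{proof}
The error term is holomorphic in $\nu$. By the maximum principle on a small polydisc, we may assume that $\nu_1\nu_2$ is bounded away from $0$.

Choose a smooth $\phi$ on $(0,\infty)$ with $\phi(t)+\phi(1/t)=1$ and $\phi(t)=0$ for $t\ge2$. Put $\Omega_j(t)=(t^{\nu_j}+t^{-\nu_j})\phi(t)$, so that $\eta_{\nu_j}(m)=\sum_{a\mid m}\Omega_j(a^2/|m|)$. Our sum becomes
\[
\sum_{1\le a,c\ll\sqrt X}\ \sum_{\substack{m\equiv0\ (a)\\m\equiv n\ (c)}}F_{a,c}(m),\qquad F_{a,c}(t)=\Omega_1\Big(\frac{a^2}{|t|}\Big)\Omega_2\Big(\frac{c^2}{|n-t|}\Big)W\Big(\frac tX\Big).
\]
The inner sum is empty unless $q=(a,c)$ divides $n$. In that case Poisson summation turns it into
\[
\frac q{ac}\sum_{h\in\Z}e\Big(\frac{h\,(n/q)\,\overline{a/q}}{c/q}\Big)\int F_{a,c}(t)\,e\Big(-\frac{hqt}{ac}\Big)dt,
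\]
where the bar denotes the inverse modulo $c/q$.

By repeated integration by parts, the terms with $h\ne0$ are negligible unless $ac\ge X^{1-\eps}$ and $|h|\ll X^\eps$. In that range $a,c\gg X^{1/2-\eps}$. As a function of $a$, the integral times $q/ac$ then has size and total variation $X^{O(\eps)}$. By Weil's bound for incomplete Kloosterman sums, the sum over $a$ is $O(X^{1/4+O(\eps)})$. So the terms with $h\ne0$ contribute $O(X^{3/4+O(\eps)})$.

For $h=0$ we use Mellin inversion and the identity $\sum_{(a,c)\mid n}(a,c)\,a^{-1-2z_1}c^{-1-2z_2}=C(z_1,z_2)$. The contribution is the integral of $W(t/X)$ against
\[
\frac1{(2\pi i)^2}\int_{(L)}\int_{(L)}\widetilde\Omega_1(z_1)\widetilde\Omega_2(z_2)C(z_1,z_2)|t|^{z_1}|n-t|^{z_2}dz_1dz_2 ,
\]
with $L$ large. Here $\widetilde\Omega_j(z)=\widetilde\phi(z+\nu_j)+\widetilde\phi(z-\nu_j)$. The Mellin transform $\widetilde\phi$ is odd and decays rapidly on vertical lines. Its only pole is at $0$ and is simple, with residue $1$. So $\widetilde\Omega_j$ has simple poles at $\pm\nu_j$ with residue $1$, and a zero at $0$ that cancels the pole of $\zeta(1+2z_j)$.

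Choose $\vartheta\in(-\frac14,-\frac14+\eps)$ such that no number $\re(\pm\nu_1^0\pm\nu_2^0)$ lies in $(-\frac14,\vartheta]$. Move $z_1$ to the line $\re z_1=\vartheta-L$. In the residue at $z_1=\rho_1$, move $z_2$ to the line $\re z_2=\vartheta-\re\rho_1$. Throughout, $\re(2+2z_1+2z_2)>\frac32$, so the denominator of $C$ is bounded away from $0$. The double residues add up to $\mathcal E(t)$, and the remaining integrals are $O(X^\vartheta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Fix $\nu^0$ and keep the sign choices in $M$ fixed for $\nu$ near $\nu^0$. Let $S(X)$ be the left side of \eqref{eq:div}. By Proposition~\ref{prop:ode}, $G_\rho(x)=|x|^{\rho_1}|1-x|^{\rho_2}\cQ(x)$ for $x\ne0,1$. Hence, for large $X\le X'\le2X$,
\[
M(X')-M(X)=\int\mathcal E(t)\cQ(t/n)\big(w(t/X')-w(t/X)\big)dt .
\]
Apply Lemma~\ref{lem:add} to $W(t)=X^\ell\cQ(tX/n)\big(w(tX/X')-w(t)\big)$, which is bounded in $C^N$. It shows that $S-M$ changes by $O(X^{3/4-\ell+\eps})$ between $X$ and $X'$. Summing dyadically, we obtain
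\[
S(X)=M(X)+\mathcal F(\nu)+O(X^{3/4-\ell+\eps}),
\]
with $\mathcal F$ holomorphic near $\nu^0$. The value claimed for $\mathcal F$ in \eqref{eq:div} is entire in $\nu$. So it suffices to verify it when $2\nu_j\notin\Z$ and $\nu_1\pm\nu_2\notin\Z$.

For such $\nu$, the expansion \eqref{eq:exp} shows that $M(X)$ is a finite sum of powers $X^\alpha$ with $\alpha\ne0$, up to $O(X^{-1})$. For large $\re s$,
\[
\int_0^\infty S(X)X^{-s-1}dX=\mathcal D(s)\int_0^\infty w(t)t^{s-1}dt .
\]
Comparing residues at $s=0$ gives $\mathcal F(\nu)=\mathcal D(0)$.

Now apply Theorem~\ref{thm:maass} to the completed Eisenstein series $u_j=E^*(z,\frac12+\nu_j)$ on $\SL_2(\Z)$. They have $\lambda_j=\eta_{\nu_j}$ and $u_j^0=\sum_\pm\zeta^*(1\pm2\nu_j)y^{1/2\pm\nu_j}$, where $\zeta^*(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. Thus $B_{\nu_2}(u_1^0)=Z_{\nu_1,\nu_2}(n)$ and $B_{\nu_1}(u_2^0)=Z_{\nu_2,\nu_1}(n)$.

It remains to evaluate \eqref{eq:pet} for an eigenform $f=\sum a_f(m)e(mz)$. For large $\re\nu_2$ we unfold $u_2$ and use \eqref{eq:mellin}. The integral becomes
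\[
(-1)^\ell\,\frac{\zeta^*(1+2\nu_2)(4\pi)^{1/2-\ell-\nu_2}}{\Gamma(\frac12+\nu_2)\,\gamma(\nu_2,\nu_1)}\sum_{m\ge1}\frac{a_f(m)\eta_{\nu_1}(m)}{m^{\ell+\nu_2}} .
\]
The series equals $L(f,\ell+\nu_2+\nu_1)L(f,\ell+\nu_2-\nu_1)/\zeta(1+2\nu_2)$. By the functional equation $L^\star(f,k-s)=(-1)^\ell L^\star(f,s)$, the integral is therefore
\[
2\pi^\ell L^\star(f,\ell+\nu_1+\nu_2)L^\star(f,\ell+\nu_1-\nu_2).
\]
This extends to all $\nu$ by continuation and gives the formula for $a_n$.
\end{proof}

\section{Proof of the converse}\label{sec:conv}

The sums \eqref{eq:Sigma} do not change when $\nu_j$ is replaced by $-\nu_j$, so we assume $\re\nu_j\ge0$. In this section $x$ denotes a boundary variable.

Let $V_j$ be the space of smooth even functions on $\R^2\smallsetminus\{0\}$ that are homogeneous of degree $-1-2\nu_j$. These are sections of a line bundle on $\mathbb P^1(\R)$. We write $v(x)=v(x,1)$, $v(\infty)=v(1,0)$ and $\hat v(\xi)=\int v(x)e(\xi x)dx$. The space $V_j$ contains all Schwartz functions of $x$. Define
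\[
T_j(v)=\sum_{m\ne0}\lambda_j(m)|m|^{-\nu_j}\hat v(m)+\alpha_jv(\infty)+\alpha_j'\Big(\hat v(0)-\frac{v(\infty)}{\nu_j}\Big).
\]
The last bracket continues holomorphically to $\re\nu_j>-\frac12$. Integration by parts shows that $T_j$ is a distribution of finite order.

Consider the Poisson kernel
\[
p_z(x)=\pi^{-1/2-\nu_j}\Gamma(\tfrac12+\nu_j)\big(\im z/|z-x|^2\big)^{1/2+\nu_j}.
\]
Its Fourier transform shows that $u_j(z)=T_j(p_z)$ for a unique choice of $\alpha_j,\alpha_j'$. Indeed, for $\re\nu_j>0$ and $\alpha_j''=\alpha_j-\alpha_j'/\nu_j$, the constant term of $T_j(p_z)$ is
\[
\alpha_j''\pi^{-1/2-\nu_j}\Gamma(\tfrac12+\nu_j)y^{1/2+\nu_j}+\alpha_j'\pi^{-\nu_j}\Gamma(\nu_j)y^{1/2-\nu_j},
\]
and this formula continues to $\re\nu_j=0$. By the duplication and reflection formulas,
\begin{equation}\label{eq:B}
B_b(u_j^0)=\tfrac12\alpha_j''(4\pi^2n)^{-\nu_j}\gamma(-\nu_j,b)+\alpha_j'n^{\nu_j}\cos(\pi\nu_j)\Gamma(2\nu_j)\gamma(\nu_j,b).
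\end{equation}
For $g\in\SL_2(\R)$ put $T_j^g(v)=T_j(v\circ g^{-1})$. Then $T_j^g(p_z)=u_j(gz)$.

For $z_1,z_2\in\HH$ define, with principal branches,
\[
\cK_{z_1,z_2}(x_1,x_2)=\frac{\omega(x_1-x_2)}{(z_1-x_1)^{s_1}(z_2-x_2)^{s_2}},\qquad\omega(t)=|t|^de^{\pi is_1\sgn(t)/2}.
\]

\begin{lemma}\label{lem:ker}
Let $N$ be given and let $k$ be sufficiently large. Then $\cK_{z_1,z_2}$ extends to a $C^N$ section on $\mathbb P^1(\R)\times\mathbb P^1(\R)$. For every $g\in\SL_2(\R)$,
\[
\langle T_1^g\otimes T_2^g,\cK_{z,z}\rangle=C_k\,(h_k|_kg)(z),\qquad C_k=2(-1)^\ell(2\pi)^{k-d-1}\Gamma(d+1).
\]
\end{lemma}

\begin{proof}
For $\mathbf p\in\R^2$ put $l(\mathbf p)=\det((z,1),\mathbf p)$. When $\det(\mathbf p_1,\mathbf p_2)>0$ we have $l(\mathbf p_1)/l(\mathbf p_2)\in\HH$, and the even homogeneous extension of $\cK_{z,z}$ is
\[
e^{\pi is_1/2}\det(\mathbf p_1,\mathbf p_2)^d\,l(\mathbf p_2)^{-k}\big(l(\mathbf p_1)/l(\mathbf p_2)\big)^{-s_1}.
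\]
This is of class $C^N$ if $\re d>N$, and it transforms with weight $k$. Also $\cK_{z_1,z_2}/\cK_{z_2,z_2}$ is a smooth function of $x_1\in\mathbb P^1(\R)$. So it remains to treat $g=1$.

With $\lambda_j,\alpha_j,\alpha_j'$ fixed, the Fourier coefficients in $z$ of both sides are holomorphic in $\nu$. We may therefore assume $\re\nu_j>0$ and $2\nu_j\notin\Z$. Then $\cK_{z,z}$ is integrable on $\R^2$. We use the formulas
\begin{equation}\label{eq:ft}
(z-x)^{-s}=\frac{(-2\pi i)^s}{\Gamma(s)}\int_0^\infty\xi^{s-1}e(\xi(z-x))\,d\xi,\qquad\hat\omega(\xi)=\frac{2\Gamma(d+1)}{(2\pi)^{d+1}}\kappa(-\xi).
\end{equation}
For $\xi=\xi_1+\xi_2>0$ they give
\[
\widehat{\cK}_{z,z}(\xi_1,\xi_2)=C_k\,\xi^{\ell-1+\nu_1+\nu_2}G(\xi_1/\xi)\,e(\xi z),
\]
and the transform vanishes for $\xi\le0$.

The pairs of nonzero frequencies thus produce the terms $n^{\ell-1}\mathcal D(0)e(nz)$. By \eqref{eq:G0} and its analogue at $1$, the pairs $(0,n)$ and $(n,0)$ produce the boundary terms containing $\alpha_j'$ in \eqref{eq:B}. Finally,
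\[
\cK_{z,z}(\infty,x)=e^{-\pi is_1/2}(z-x)^{-s_2},\qquad\cK_{z,z}(x,\infty)=e^{\pi is_1/2}(z-x)^{-s_1},\qquad\cK_{z,z}(\infty,\infty)=0 .
\]
By \eqref{eq:ft}, these produce the boundary terms containing $\alpha_j''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
The Poisson transform $T\mapsto T(p_z)$ is injective for $\re\nu_j\ge0$ \cite[Introduction, \S4]{He}. So the ``if'' part follows from Lemma~\ref{lem:ker}.

Conversely, put $U=T_1^g\otimes T_2^g-T_1\otimes T_2$, a distribution of some finite order $N$. Fix $k$ so large that $\re s_1,\re s_2>0$ and that the hypothesis and Lemma~\ref{lem:ker} apply to all weights $k+2j$ with $j\ge0$.

\emph{Step 1: the holomorphic function $H(z_1,z_2)=\langle U,\cK_{z_1,z_2}\rangle$ vanishes.} Consider the Rankin--Cohen operators
\[
\mathcal C_j=\sum_{a=0}^j\binom ja\frac{(-1)^a\,\partial_{z_1}^a\partial_{z_2}^{j-a}}{(s_1)_a(s_2)_{j-a}} .
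\]
They multiply $\cK_{z_1,z_2}$ by $\big(\frac1{z_1-x_1}-\frac1{z_2-x_2}\big)^j$. At $z_1=z_2$ the product is $i^{-j}$ times the kernel of weight $k+2j$. So $\mathcal C_jH$ vanishes on the diagonal for every $j$.

If $H\ne0$, write $H=(z_1-z_2)^jH_1$ with $H_1(z,z)\not\equiv0$. By Vandermonde's identity,
\[
(\mathcal C_jH)(z,z)=(-1)^jj!\,\frac{(k+j-1)_j}{(s_1)_j(s_2)_j}H_1(z,z)\not\equiv0,
\]
which is a contradiction.

\emph{Step 2: $T_j^g$ and $T_j$ are proportional on positive frequencies.} Let $\cP$ be the space of Schwartz functions $\psi$ with $\hat\psi\in C_c^\infty(0,\infty)$. It is stable under translation and under multiplication by polynomials. By \eqref{eq:ft}, every $\psi_j\in\cP$ can be written as $\int\varphi_j(t)(t+i-x)^{-s_j}dt$ with $\varphi_j$ Schwartz. The $C^N$ norm of $\cK_{t_1+i,t_2+i}$ grows polynomially in $t_1,t_2$. Integrating $H(t_1+i,t_2+i)=0$ against $\varphi_1\varphi_2$ therefore gives
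\begin{equation}\label{eq:van}
\langle U,\omega(x_1-x_2)\psi_1(x_1)\psi_2(x_2)\rangle=0\qquad(\psi_1,\psi_2\in\cP).
\end{equation}

We remove $\omega$ by separating the two variables. For a large integer $L$ put $F_L=\psi_1(x_1-L)\psi_2(x_2)$ and $t=x_1-x_2-L$. Let $P_J$ be the Taylor polynomial of $(1+v)^{-d}$ at $v=0$ of degree $J-1$. Then $P_J(t/L)F_L$ is a finite sum of products of elements of $\cP$. By \eqref{eq:van}, $U$ annihilates
\[
\frac{\omega(L+t)}{\omega(L)}P_J(t/L)F_L=\big(1+E(t/L)\big)F_L,\qquad E(v)=\frac{\omega(1+v)}{\omega(1)}P_J(v)-1 .
\]
The function $E$ is $C^N$, its derivatives grow polynomially, and it vanishes to order $J$ at $0$. Hence $E(t/L)F_L$ has norm $O(L^{A-J})$ in $C^N(\mathbb P^1\times\mathbb P^1)$, with $A$ independent of $J$. Taking $J>A$ gives $\langle U,F_L\rangle\to0$. Since $T_1$ is periodic, this means that
\[
T_1^g\big(\psi_1(\cdot-L)\big)\,T_2^g(\psi_2)\longrightarrow T_1(\psi_1)T_2(\psi_2)\qquad(L\to\infty).
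\]

By assumption, neither $T_j$ vanishes on $\cP$. Choose $\psi_1,\psi_2$ so that the right side is nonzero. Then $T_1^g(\psi_1(\cdot-L))$ has a nonzero limit. Letting $\psi_2$ vary, we find that $T_2^g=c_2T_2$ on $\cP$ for some $c_2\ne0$. By symmetry $T_1^g=c_1T_1$ on $\cP$, and the limit formula gives $c_1c_2=1$.

\emph{Step 3: $T_j^g=c_jT_j$.} We drop the index $j$. We use two standard facts \cite[\S3.1 and \S7.4]{Ho}. A tempered distribution annihilates $\cP$ if and only if it is the boundary value of a holomorphic function of tempered growth on the lower half-plane. If such a boundary value vanishes on an interval, it is zero.

Step 2 applied to $g^{-1}$ gives a constant $c'\ne0$ such that $\Theta_0=T^{g^{-1}}-c'T$ annihilates $\cP$. On $\R$, then, $\Theta_0$ is the boundary value of a function $F_0$. Put $\Theta=\Theta_0^g=T-c'T^g$ and $p=g^{-1}\infty\in\R$. For $x\ne p$ we have $\Theta(x)=C|x-p|^{2\nu-1}\Theta_0(gx)$ with $C\ne0$.

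Let $F$ be the boundary value of $C(z-p)^{2\nu-1}F_0(gz)$ from the lower half-plane. It annihilates $\cP$, and
\begin{equation}\label{eq:jump}
\Theta=F\ \text{ on }(p,\infty),\qquad\Theta=e^{\pi i(2\nu-1)}F\ \text{ on }(-\infty,p).
\end{equation}
For $\psi\in\cP$ and integers $L\to+\infty$, we get
\[
(1-cc')T(\psi)=\Theta(\psi(\cdot-L))=(\Theta-F)(\psi(\cdot-L))\longrightarrow0,
\]
because $\Theta-F$ is tempered and supported in $(-\infty,p]$. Thus $cc'=1$, and $\Theta$ annihilates $\cP$.

Now $\Theta-F$ annihilates $\cP$ and vanishes on $(p,\infty)$, so it is zero on $\R$. Since $2\nu$ is not odd, \eqref{eq:jump} shows that $F$ vanishes on $(-\infty,p)$. Hence $F=0$ and $F_0=0$. So $\Theta$ vanishes on $\R$ and on $g^{-1}\R$, and these sets cover $\mathbb P^1(\R)$. Therefore $T^g=cT$, and pairing with $p_z$ gives $u\circ g=cu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maass}]
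The coefficients of a cusp form satisfy $\sum_{|m|\le X}|\lambda(m)|^2\ll X$ \cite[Theorem 3.2]{Iw}. So the sums converge absolutely for $k\ge4$, and Theorem~\ref{thm:maass} applies.

Conversely, let $u_1=u_2=u$ have coefficients $\lambda$ and constant term $0$. Theorem~\ref{thm:conv} gives $u(-1/z)=\chi u(z)$ with $\chi^2=1$. The map $z\mapsto-1/(z+1)$ has order $3$ and $u$ is periodic, so also $\chi^3=1$. Thus $\chi=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
Let $E_j=E^*(z,\frac12+\nu_j)$, and let $u$ have coefficients $\lambda-\eta_{\nu_1}$ and constant term $0$. The sums \eqref{eq:Sigma} are bilinear. Hence, for every $c\in\C$, the pair $(u+cE_1,E_2)$ gives cusp forms on $\SL_2(\Z)$ for all large $k$. Choose $c$ so that Theorem~\ref{thm:conv} applies. Since $E_2$ is invariant, we have $\chi=1$, so $u$ is a cusp form with eigenvalue $\frac14-\nu_1^2\le\frac14$. On $\SL_2(\Z)$ every such form is zero.
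\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:d0}]
Since $d=0$, we have $\kappa=\cos(\pi\nu_1)\,\mathrm{p.v.}\frac1t-\pi\sin(\pi\nu_1)\delta_0$. By \eqref{eq:exp}, the term $\rho=\nu$ of $M(X)$ tends to $M_\infty$. If $\re\nu_1,\re\nu_2>0$, the other terms tend to $0$.

Suppose that $\nu_j=0$, and let $\nu_j$ vary on a small circle while keeping $d=0$. For the other sign choice occurring in $M$, the distribution $\kappa$ is odd by \eqref{eq:kappa}, so the leading term of \eqref{eq:exp} vanishes. Thus $M(X)=M_\infty+O(X^{-1/2})$ on the circle. By the maximum principle, the same holds at its centre.

It remains to remove the smoothing. Let $w_X$ be an even smooth cutoff that equals $1$ on $[-1,1]$ and vanishes for $|t|\ge1+X^{-\delta}$, with $\|w_X\|_{C^N}\ll X^{N\delta}$. The summands are $O(|n_1|^{-1+\eps})$. So the sum weighted by $w_X$ differs from the sharp sum by $O(X^{-\delta+\eps})$. By Lemma~\ref{lem:add}, it differs from the sum weighted by $w$ by
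\[
\int\mathcal E(t)\cQ(t/n)(w_X-w)(t/X)\,dt+O(X^{3/4-\ell+N\delta+\eps}).
\]
By \eqref{eq:kappa}, the leading coefficients of $\cQ$ at $+\infty$ and $-\infty$ are opposite. Hence the even part of $\mathcal E(t)\cQ(t/n)$ is $O(|t|^{-2+\eps})$, and both terms tend to $0$ when $\delta$ is small.
\end{proof}

\end{document}
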